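# Testing under Local Privacy Constraints: Short Proofs of the Optimal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Freitag, Sun, and Tyagi determined how many users are needed to test identity and independence of discrete distributions under noninteractive local differential privacy, with and without shared randomness. We give a short, self-contained proof of their result, including the lower bounds they import from earlier work. All four one-bit protocols become a single test, the inner product of two independent estimates, run on different lists of queries. The private-coin lower bounds use one pass of a Metropolis walk to choose a perturbation that the given protocol cannot see.

## I. Introduction

In the local model of differential privacy, each user ("player") randomizes their own sample before a server ("referee") sees it. Two basic tasks in this model are to test whether the data follow a given distribution, and whether two attributes are independent.

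Acharya, Canonne, Freitag, Sun, and Tyagi [1] settled both tasks for noninteractive protocols, and showed that a shared random seed saves a polynomial factor in the number of players. Their proof analyzes five protocols separately. It calls on a private learning algorithm, a tolerant tester for product distributions, two hashing theorems, and the lower-bound framework of [2]. This raises the following question.

*Can the optimal bounds be derived from first principles, by one argument for the protocols and one for their optimality?*

We show that they can. Beyond the inequalities of Markov, Chebyshev, Chernoff, Cauchy–Schwarz, Jensen, and Pinsker, the proofs below use no outside result.

### A. Results and techniques

Let $\rho$ be the privacy parameter, $\varepsilon$ the distance parameter, and $\delta\le 1/3$ the error probability. Definitions are in Section II.

**Table I.** Optimal number of players at constant error probability.

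| | Private-coin | Public-coin |
|---|---|---|
| Identity over $[k]$ | $k^{3/2}/(\varepsilon^2\rho^2)$ | $k/(\varepsilon^2\rho^2)$ |
| Independence over $[k]\times[k]$ | $k^{3}/(\varepsilon^2\rho^2)$ | $k^2/(\varepsilon^2\rho^2)$ |

**Main Theorem** ([1], with the identity lower bounds from [2]). *Let $\rho\in(0,1]$, and let $N$ be an entry of Table I.*

1. *For all $k\ge1$ and $\varepsilon\in(0,1]$, the corresponding task is solved by $O(N\log(1/\delta))$ players who send one bit each. The private-coin identity bound is also attained with RAPPOR messages.*
2. *For all $k\ge2$ and $\varepsilon\le1/6$, every protocol with error probability at most $1/3$ needs $\Omega(N)$ players.*

Part 2 needs some restriction on $k$ and $\varepsilon$, because every distribution on $[k]\times[k]$ is within $1-1/k$ of a product. The range $\varepsilon\le1/6$ is that of the construction in [1], whose perturbation has size $3\varepsilon\le1/2$.

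For the upper bounds, both tasks ask whether a vector $\Delta$ of dimension $D\in\{k,k^2\}$ is zero. We estimate the inner products of $\Delta$ with $d$ sign vectors, do so twice, and take the inner product of the two estimates. This works with $O(\sqrt d\,D/(\varepsilon^2\rho^2))$ players whenever the sign vectors preserve the norm of $\Delta$. Hadamard vectors do so with $d=O(D)$, and shared random vectors do so with $d=200$. For independence, the quantities to estimate are covariances, which have unbiased estimators. Hence no learning stage or tolerant tester is needed.

For the lower bounds, we perturb a uniform distribution in disjoint blocks, using one sign per block. Against public coins, independent signs suffice. Against private coins, we choose the signs with a random walk that preserves the Gaussian distribution. The effect of the whole perturbation on the messages is then described by a difference of two Gaussian vectors, and one Gaussian integral finishes the proof. The argument treats both tasks at once, with no reduction between them.

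### B. Related prior work

The mechanisms we use are known. They are randomized response [3], RAPPOR [4], the one-bit Hadamard scheme of [5], and the random hashing of [6], [7]. Hadamard transforms were applied to private independence testing in [6]. The three-group estimate of a covariance appears in the public-coin protocol of [1]; we observe that it is unbiased and use it for private coins too.

Our identity testers are close to existing ones. Quadratic statistics are analyzed for product distributions in [8], and under local privacy in [9], [10], [11]; see also the monograph [12]. The split-sample inner product is used for Gaussian mean testing in [13]. Estimating a norm with random signs goes back to [14], and products of signs are used to sketch dependence in [15]. The fourth-moment bounds we need are cases of Bonami's inequality.

The lower bounds start from Paninski's perturbation [16] and Ingster's chi-square method. Lemma 5 is a form of the bounds in [2] and [9], and our public-coin lower bound is the usual consequence. The private-coin proofs in [2], [9], [10] build real-valued perturbations from the spectral decomposition of a matrix attached to the channels. One must then control an exponential moment of a Rademacher chaos, and check that the perturbations are valid distributions far from the null. The bounds of [9], [10] are stated for $\varepsilon=O(1/\sqrt{\log k})$. Our perturbations have entries in $\{-1,0,1\}$, so they are always valid, and their distance from the null is found by counting nonzero entries.

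The walk in Lemma 6 comes from discrepancy theory. Liu, Sah, and Sawhney [17] balanced vectors using a walk with steps $0,\pm1$ and a Gaussian stationary law. The Metropolis rule [18] is used for this purpose by Smirnov and Vershynin [19], Aden-Ali [20], and Altschuler and Tikhomirov [21]. The walk in [20] is a lazier version of the one below. We have not seen such a walk used to prove a testing lower bound, and this is our main simplification.

### C. Organization

Section II fixes the model. Section III gives the common test and the identity protocols. Sections IV-A and IV-B give the independence protocols, and Section IV-C proves all the lower bounds.

## II. The setup: local privacy and inference protocols

### A. Notation

We write $[k]=\{1,\dots,k\}$ and view distributions and functions on a finite set as vectors. The norm $\|\cdot\|$ is Euclidean, so on matrices it is the Frobenius norm. Total variation distance is $d_{\rm TV}(p,q)=\frac12\|p-q\|_1$, and $(s\otimes t)(x,y)=s(x)t(y)$. Logarithms are natural. Pinsker's inequality states that $2d_{\rm TV}(P,Q)^2\le \mathrm{KL}(P\|Q)$.

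### B. Local differential privacy and protocols

A channel $W$ from $\mathcal X$ to a countable message set is *$\rho$-LDP* if
$$W(y\mid x)\le e^\rho\, W(y\mid x')\qquad\text{for all }x,x',y.$$
We assume $\rho\in(0,1]$ throughout.

There are $n$ players, holding independent samples from an unknown distribution $p$ on $\mathcal X$. Simultaneously, each player passes their sample through a $\rho$-LDP channel and sends the output to the referee, who accepts or rejects.

In a *private-coin* protocol the players choose their channels independently. A mixture of $\rho$-LDP channels is $\rho$-LDP, so we may regard the channels $W_1,\dots,W_n$ as fixed. In a *public-coin* protocol the channels and the referee's rule may also depend on a shared seed $V$, independent of the samples. For each value of $V$, such a protocol is a private-coin protocol.

### C. Distributed inference protocols

*Identity testing.* Here $\mathcal X=[k]$ and a reference distribution $q$ is given. The referee must accept if $p=q$ and reject if $d_{\rm TV}(p,q)>\varepsilon$. Complexity is measured for the worst $q$. We set $D=k$ and $\Delta=p-q$.

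*Independence testing.* Here $\mathcal X=[k]\times[k]$, and $p$ has marginals $p_1,p_2$. The referee must accept if $p=p_1\otimes p_2$, and reject if the distance from $p$ to the set of product distributions exceeds $\varepsilon$. We set $D=k^2$ and $\Delta=p-p_1\otimes p_2$.

We call the two cases the *null* and the *alternative*. In both tasks, Cauchy–Schwarz gives
$$\Delta=0\ \text{ under the null},\qquad \|\Delta\|^2\ge \frac{\|\Delta\|_1^2}{D}>\frac{4\varepsilon^2}{D}\ \text{ under the alternative}.\tag{1}$$

It suffices to construct protocols with error probability at most $1/3$. By the Chernoff bound, a majority vote over $O(\log(1/\delta))$ independent runs then has error probability below $\delta$.

## III. Locally private identity testing

Every protocol in this paper ends with the following test.

**Lemma 1.** *Let $U,U'$ be i.i.d. vectors in $\mathbb R^d$ with mean $\theta$, such that $\operatorname{Var}\langle a,U\rangle\le\sigma^2\|a\|^2$ for all $a$. Let $\tau>0$ satisfy $\tau\ge50\sigma^2\sqrt d$. Then the rule "accept if and only if $\langle U,U'\rangle<\tau/2$" distinguishes $\theta=0$ from $\|\theta\|^2\ge\tau$ with error probability less than $1/6$.*

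*Proof.* The statistic has mean $\|\theta\|^2$. Conditioning on $U'$, and using $\mathbb E\|U'\|^2\le\|\theta\|^2+d\sigma^2$, we get
$$\operatorname{Var}\langle U,U'\rangle\le\sigma^2\,\mathbb E\|U'\|^2+\operatorname{Var}\langle\theta,U'\rangle\le2\sigma^2\|\theta\|^2+d\sigma^4.\tag{2}$$
In either case, an error requires a deviation from the mean of at least $\frac12\max\{\tau,\|\theta\|^2\}$. By Chebyshev's inequality, this has probability at most
$$\frac{8\sigma^2}{\tau}+\frac{4d\sigma^4}{\tau^2}\le\frac8{50}+\frac4{2500}<\frac16.\qquad\blacksquare$$

### A. Private-coin protocols

#### 1) RAPPOR messages

RAPPOR encodes a sample $X$ as the basis vector $e_X\in\{0,1\}^k$, and flips each bit independently with probability $\beta=1/(e^{\rho/2}+1)$. Two encodings differ in at most two bits, so the mechanism is $\rho$-LDP. Its output $Y$ satisfies
$$\mathbb E[Y\mid X]=\alpha_0e_X+\beta\mathbf 1,\qquad \alpha_0=\tanh(\rho/4)\in[\rho/8,\,1/4].$$

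**Theorem 1.** *There is a private-coin protocol for identity testing that uses RAPPOR and $O\big(\frac{k^{3/2}}{\varepsilon^2\rho^2}\log\frac1\delta\big)$ players.*

*Proof.* The bits of $Y$ are independent given $X$. Hence, for every $a\in\mathbb R^k$,
$$\operatorname{Var}\langle a,Y\rangle\le\tfrac14\|a\|^2+\alpha_0^2\operatorname{Var}(a_X)\le\|a\|^2.$$
Let $\bar Y$ be the average of $m$ messages, and set $U=(\bar Y-\beta\mathbf 1)/\alpha_0-q$. Form $U'$ in the same way from $m$ other players. These vectors have mean $\Delta$, and we may take $\sigma^2=1/(m\alpha_0^2)$. By (1), Lemma 1 applies with $d=k$ and $\tau=4\varepsilon^2/k$ once $m\ge13k^{3/2}/(\varepsilon^2\alpha_0^2)$. ∎

*Remark.* The statistic analyzed in [1] equals $T=\sum_{i\ne j}\langle Y_i-\mu,Y_j-\mu\rangle$, where $\mu=\alpha_0q+\beta\mathbf 1$. For $n=2m$, this is $n(n-1)\alpha_0^2$ times the average of $\langle U,U'\rangle$ over all equal splits of the players. Averaging cannot increase variance, so (2) gives $\operatorname{Var}T\le4kn^2+4n^3\alpha_0^2\|\Delta\|^2$. Up to constants, this is the bound proved in the first appendix of [1].

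#### 2) One-bit messages

A *query* is a function $f:\mathcal X\to\{-1,1\}$. To *ask* $f$, take a fresh group of $m$ players. Each sends the value of $f$ on their sample, flipped with probability $1/(e^\rho+1)$. This is a one-bit $\rho$-LDP message.

Let $\hat f$ be the average message divided by $\alpha=\tanh(\rho/2)\ge\rho/4$. Then
$$\mathbb E\hat f=\langle f,p\rangle,\qquad \operatorname{Var}\hat f\le v:=\frac1{m\alpha^2}.\tag{3}$$

The next algorithm serves for both tasks. Its groups are assigned in advance, so all messages can be sent simultaneously.

> **Algorithm 1: Testing from a list of queries**
>
> **Require:** queries $f_1,\dots,f_d$, with $d\le200D$.
>
> 1. Set $m=\big\lceil100D/(\sqrt d\,\varepsilon^2\alpha^2)\big\rceil$, so that $v\le\sqrt d\,\varepsilon^2/(100D)\le1$.
> 2. For each $j$, use at most three fresh groups to form an unbiased estimate $U_j$ of $\langle f_j,\Delta\rangle$ with variance at most $4v$.
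> 3. Repeat Step 2 with new players to obtain $U'$.
> 4. Accept if and only if $\langle U,U'\rangle<d\varepsilon^2/D$.

For identity testing, (3) shows that Step 2 can take $U_j=\hat f_j-\langle f_j,q\rangle$.

Call the list of queries *good* for $\Delta$ if
$$\frac1d\sum_{j=1}^d\langle f_j,\Delta\rangle^2\ge\frac12\|\Delta\|^2.$$

**Lemma 2.** *Algorithm 1 uses $O(\sqrt d\,D/(\varepsilon^2\rho^2))$ players. If the list is good for $\Delta$, its error probability is less than $1/6$.*

*Proof.* It uses at most $6dm$ players, and the quantity rounded up in Step 1 is at least $1$. The coordinates of $U$ are independent, so we may take $\sigma^2=4v$ in Lemma 1. Set $\tau=2d\varepsilon^2/D$, which is at least $50\sigma^2\sqrt d$ by Step 1. By (1) and goodness, $\theta=\mathbb EU$ is zero under the null and satisfies $\|\theta\|^2\ge\tau$ under the alternative. ∎

It remains to find good lists. Let $K\in[k,2k)$ be a power of two, and let $H$ consist of the first $k$ columns of the $K\times K$ Hadamard matrix. Its rows $h_1,\dots,h_K$ are queries on $[k]$, and $H^{\mathsf T}H=KI$.

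**Theorem 2.** *There is a private-coin protocol for identity testing with one-bit messages and $O\big(\frac{k^{3/2}}{\varepsilon^2\rho^2}\log\frac1\delta\big)$ players.*

*Proof.* Since $\|H\Delta\|^2=K\|\Delta\|^2$, the list $h_1,\dots,h_K$ is good for every $\Delta$. Apply Lemma 2 with $d=K$. ∎

### B. Public-coin protocols

With a shared seed, the list only has to be good for the one $\Delta$ at hand. A constant number of random queries is enough.

**Lemma 3.** *Let $f$ be a random query with $\mathbb E\langle f,\Delta\rangle^2=\|\Delta\|^2$ and $\mathbb E\langle f,\Delta\rangle^4\le9\|\Delta\|^4$. Then $200$ independent copies of $f$ form a good list with probability more than $5/6$.*

*Proof.* Every list is good if $\Delta=0$. Otherwise, the average of the $200$ squares has mean $\|\Delta\|^2$ and variance at most $8\|\Delta\|^4/200$. Chebyshev's inequality bounds the failure probability by $32/200<1/6$. ∎

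For $s$ uniform on $\{-1,1\}^k$ and any $a\in\mathbb R^k$, expanding the powers gives
$$\mathbb E\langle s,a\rangle^2=\|a\|^2,\qquad \mathbb E\langle s,a\rangle^4=3\|a\|^4-2\sum_ia_i^4\le3\|a\|^4.\tag{4}$$

**Theorem 3.** *There is a public-coin protocol for identity testing with one-bit messages and $O\big(\frac{k}{\varepsilon^2\rho^2}\log\frac1\delta\big)$ players.*

*Proof.* Use the seed to draw $200$ independent copies of $s$, and run Algorithm 1 on them. By (4) and Lemmas 2 and 3, the error probability is less than $1/6+1/6$. ∎

## IV. Locally private independence testing

We run Algorithm 1 on product queries $f=s\otimes t$, where $s,t\in\{-1,1\}^k$. Only Step 2 needs to change. We have
$$\langle s\otimes t,\Delta\rangle=\langle s\otimes t,p\rangle-ab,\qquad a=\langle s,p_1\rangle,\quad b=\langle t,p_2\rangle.$$
Ask one group for $s\otimes t$, a second for $s$ of the first coordinate, and a third for $t$ of the second coordinate. The three answers are independent, so $\widehat{s\otimes t}-\hat s\,\hat t$ is unbiased. Since $|a|,|b|\le1$ and $v\le1$, its variance is at most
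$$v+(a^2+v)(b^2+v)-a^2b^2\le3v+v^2\le4v.$$
This implements Step 2, so Lemma 2 applies with $D=k^2$.

### A. Private-coin protocols

**Theorem 4.** *There is a private-coin protocol for independence testing with one-bit messages and $O\big(\frac{k^{3}}{\varepsilon^2\rho^2}\log\frac1\delta\big)$ players.*

*Proof.* View $\Delta$ as a $k\times k$ matrix. The $d=K^2$ queries $h_i\otimes h_j$ form a good list, because
$$\sum_{i,j}\langle h_i\otimes h_j,\Delta\rangle^2=\|H\Delta H^{\mathsf T}\|^2=K^2\|\Delta\|^2.$$
Apply Lemma 2. ∎

### B. Public-coin protocols

**Theorem 5.** *There is a public-coin protocol for independence testing with one-bit messages and $O\big(\frac{k^{2}}{\varepsilon^2\rho^2}\log\frac1\delta\big)$ players.*

*Proof.* Let $s,t$ be independent and uniform, and let $\Delta_1,\dots,\Delta_k$ be the rows of $\Delta$. Then $\langle s\otimes t,\Delta\rangle=\sum_is_i\langle t,\Delta_i\rangle$. Applying (4) to $s$ and then to $t$ shows that the second moment is $\|\Delta\|^2$. The same two steps, with Cauchy–Schwarz between them, give
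$$\mathbb E\langle s\otimes t,\Delta\rangle^4\le3\sum_{i,j}\mathbb E\big[\langle t,\Delta_i\rangle^2\langle t,\Delta_j\rangle^2\big]\le9\sum_{i,j}\|\Delta_i\|^2\|\Delta_j\|^2=9\|\Delta\|^4.$$
Run Algorithm 1 on $200$ independent copies of $s\otimes t$, and apply Lemmas 2 and 3. ∎

### C. Lower bounds

We now prove the second part of the Main Theorem, for both tasks together.

**Theorem 6.** *Let $k\ge2$ and $\varepsilon\le1/6$. A $\rho$-LDP protocol for identity testing ($D=k$) or independence testing ($D=k^2$) with error probability at most $1/3$ needs $\Omega\big(\frac{D^{3/2}}{\varepsilon^2\rho^2}\big)$ players if it is private-coin, and $\Omega\big(\frac{D}{\varepsilon^2\rho^2}\big)$ players if it is public-coin.*

Let $\ell=\lfloor k/2\rfloor$. We define a null distribution $u$ and split its support into $r$ blocks.

- For identity, $u$ is uniform on $[2\ell]$ and is the reference $q$. The blocks are $r=\ell$ pairs, each carrying the signs $(+,-)$.
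- For independence, $u$ is uniform on $[2\ell]\times[2\ell]$, and so is a product. The blocks are $r=\ell^2$ squares of size $2\times2$, each carrying the signs $\left(\begin{smallmatrix}+&-\\-&+\end{smallmatrix}\right)$.

In both cases $r\ge D/9$. Let $\phi_j$ equal these signs on block $j$ and vanish elsewhere. With $\gamma=6\varepsilon\le1$, each $z\in\{-1,0,1\}^r$ defines a probability distribution
$$p_z(x)=u(x)\Big(1+\gamma\sum_{j=1}^rz_j\phi_j(x)\Big).$$

**Lemma 4.** *If $\|z\|_1>2r/3$, then $p_z$ belongs to the alternative.*

*Proof.* For identity, $d_{\rm TV}(p_z,u)=\gamma\|z\|_1/(2r)>\varepsilon$.

For independence, let $Q$ be any product distribution, and consider a block with $z_j\ne0$. Under $p_z$, one diagonal of the block has two heavy cells of mass $(1+\gamma)/(4r)$. The other has two light cells of mass $(1-\gamma)/(4r)$.

The values of $Q$ have the same product along the two diagonals. So $Q(x)\le Q(x')$ for some heavy cell $x$ and some light cell $x'$. These two cells contribute at least $p_z(x)-p_z(x')=\gamma/(2r)$ to $\|p_z-Q\|_1$. Summing over blocks gives $d_{\rm TV}(p_z,Q)\ge\gamma\|z\|_1/(4r)>\varepsilon$. ∎

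Fix $\rho$-LDP channels $W_1,\dots,W_n$, and let $P_z$ be the joint law of the messages when the samples come from $p_z$. In particular, $P_0$ is their law under the null. The next lemma is the only place where privacy is used.

**Lemma 5.** *There is a positive semidefinite $r\times r$ matrix $A$, determined by the channels, with $A_{jj}\le n\gamma^2\rho^2/r^2$ for all $j$ and the following property. For every random $z\in\{-1,0,1\}^r$ with an independent copy $z'$,*
$$2\,d_{\rm TV}(\mathbb E_zP_z,P_0)^2\le\log\mathbb E\,e^{z^{\mathsf T}Az'}.$$

*Proof.* Messages that are impossible under $u$ are impossible under every $p_z$, and we ignore them. The likelihood ratio between $p_z$ and $u$ of player $i$'s message $y$ is $1+\langle z,w_i(y)\rangle$, where
$$w_i(y)_j=\gamma\,\frac{\sum_xu(x)\phi_j(x)W_i(y\mid x)}{\sum_xu(x)W_i(y\mid x)}.$$
The positive and negative halves of block $j$ each have mass $1/(2r)$. By privacy, any two values of $W_i(y\mid\cdot)$ differ by at most $(e^\rho-1)\min_xW_i(y\mid x)$. As $e^\rho-1\le2\rho$, it follows that $|w_i(y)_j|\le\gamma\rho/r$.

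Write $\mathbb E_0$ for expectation under $P_0$. Set $A_i=\mathbb E_0[w_iw_i^{\mathsf T}]$ and $A=\sum_iA_i$. This matrix has the stated diagonal bound.

Let $L_z=P_z/P_0$. The messages are independent, and $\mathbb E_0w_i=0$ because $\sum_xu(x)\phi_j(x)=0$. Therefore
$$\mathbb E_0[L_zL_{z'}]=\prod_{i=1}^n\big(1+z^{\mathsf T}A_iz'\big)\le e^{z^{\mathsf T}Az'}.$$
Here each factor is nonnegative, being the expectation of a product of two likelihood ratios. Finally, put $L=\mathbb E_zL_z$. Pinsker's and Jensen's inequalities give
$$2\,d_{\rm TV}(\mathbb E_zP_z,P_0)^2\le\mathbb E_0[L\log L]\le\log\mathbb E_0L^2\le\log\mathbb E\,e^{z^{\mathsf T}Az'}.\qquad\blacksquare$$

Against a private-coin protocol, the law of $z$ may depend on $A$. We choose it with the following walk (cf. [17], [19], [20]).

**Lemma 6.** *For any $b_1,\dots,b_r\in\mathbb R^r$, there are a random $z\in\{-1,0,1\}^r$ and standard Gaussian vectors $G_0,G_r$, not necessarily independent, such that*
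$$\sum_{j=1}^rz_jb_j=G_r-G_0\qquad\text{and}\qquad\Pr[z_j=0]\le\frac{\|b_j\|}2\quad\text{for all }j.$$

*Proof.* Let $g$ be the standard Gaussian density on $\mathbb R^r$, and draw $G_0\sim g$. At step $j$, draw a fresh uniform sign $s$. Set $z_j=s$ with probability
$$\min\{1,\;g(G_{j-1}+sb_j)/g(G_{j-1})\},$$
and set $z_j=0$ otherwise. Then put $G_j=G_{j-1}+z_jb_j$.

Suppose that $G_{j-1}\sim g$. The accepted moves from $x$ to $x+sb_j$ have density $\frac12\min\{g(x),g(x+sb_j)\}$, and so do the accepted moves in the opposite direction. Each point thus gains as much density as it loses, and $G_j\sim g$. Integrating the density of accepted moves gives
$$\Pr[z_j=0]=1-\int\min\{g(x),g(x+b_j)\}\,dx=d_{\rm TV}\big(\mathcal N(0,I),\mathcal N(b_j,I)\big).$$
These two Gaussians have KL divergence $\|b_j\|^2/2$, so Pinsker's inequality completes the proof. ∎

*Proof of Theorem 6.*

**Public coins.** For each value of the seed $V$, let $P_z^V$ be the law of the messages and let $A^V$ be the matrix from Lemma 5. Fix $z\in\{-1,1\}^r$. By Lemma 4, the protocol distinguishes $p_z$ from $u$, so $\mathbb E_V\,d_{\rm TV}(P_z^V,P_0^V)\ge1/3$. Jensen's inequality and Lemma 5, applied to this deterministic $z$, give $2/9\le\mathbb E_V[z^{\mathsf T}A^Vz]$. Averaging over uniform $z\in\{-1,1\}^r$,
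$$\frac29\le\mathbb E_V\operatorname{tr}A^V\le\frac{n\gamma^2\rho^2}{r}.$$
Hence $n\ge2r/(9\gamma^2\rho^2)$.

**Private coins.** Let $\lambda=1/(20\sqrt r)$, and let $b_1,\dots,b_r$ be the columns of $(A/\lambda)^{1/2}$. Then
$$\|b_j\|^2=\frac{A_{jj}}\lambda\le\kappa^2,\qquad\text{where }\ \kappa^2:=\frac{20\,n\gamma^2\rho^2}{r^{3/2}}.$$
Draw $z$ and $z'$ from two independent runs of Lemma 6. We have
$$z^{\mathsf T}Az'=\lambda\,\langle G_r-G_0,\;G_r'-G_0'\rangle.$$
The right side is the average of four terms. Each is distributed as $4\lambda\langle G,G'\rangle$, where $G,G'$ are independent standard Gaussian vectors. By convexity of the exponential,
$$\mathbb E\,e^{z^{\mathsf T}Az'}\le\mathbb E\,e^{4\lambda\langle G,G'\rangle}=\mathbb E\,e^{8\lambda^2\|G\|^2}=\Big(1-\frac1{25r}\Big)^{-r/2}\le\Big(\frac{25}{24}\Big)^{1/2}\le e^{1/48}.$$
Lemma 5 now gives $d_{\rm TV}(\mathbb E_zP_z,P_0)\le1/\sqrt{96}<1/9$. So under the mixture, the referee accepts with probability at least $2/3-1/9$.

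On the other hand, $z$ has at most $r\kappa/2$ zero entries in expectation. By Markov's inequality and Lemma 4, $p_z$ belongs to the alternative except with probability $3\kappa/2$. So under the mixture, the referee accepts with probability at most $1/3+3\kappa/2$.

Comparing the two bounds gives $\kappa\ge4/27$, and hence $n\ge r^{3/2}/(1000\gamma^2\rho^2)$.

Substituting $r\ge D/9$ and $\gamma=6\varepsilon$ proves both claims. ∎

Theorems 1–6 together establish the Main Theorem.

## References

[1] J. Acharya, C. L. Canonne, C. Freitag, Z. Sun, and H. Tyagi, "Inference under information constraints III: Local privacy constraints," arXiv:2101.07981, 2021.

[2] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints I: Lower bounds from chi-square contraction," arXiv:1812.11476, 2018.

[3] S. L. Warner, "Randomized response: A survey technique for eliminating evasive answer bias," *J. Amer. Statist. Assoc.*, vol. 60, 1965.

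[4] Ú. Erlingsson, V. Pihur, and A. Korolova, "RAPPOR: Randomized aggregatable privacy-preserving ordinal response," in *Proc. CCS*, 2014.

[5] J. Acharya and Z. Sun, "Communication complexity in locally private distribution estimation and heavy hitters," in *Proc. ICML*, 2019.

[6] J. Acharya, C. L. Canonne, C. Freitag, and H. Tyagi, "Test without trust: Optimal locally private distribution testing," in *Proc. AISTATS*, 2019.

[7] J. Acharya, C. L. Canonne, and H. Tyagi, "Inference under information constraints II: Communication constraints and shared randomness," *IEEE Trans. Inform. Theory*, vol. 66, 2020.

[8] C. L. Canonne, I. Diakonikolas, D. M. Kane, and A. Stewart, "Testing Bayesian networks," in *Proc. COLT*, 2017.

[9] T. B. Berrett and C. Butucea, "Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms," arXiv:2005.12601, 2020.

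[10] J. Lam-Weil, B. Laurent, and J.-M. Loubes, "Minimax optimal goodness-of-fit testing for densities and multinomials under a local differential privacy constraint," arXiv:2002.04254, 2020.

[11] J. Mun, S. Kwak, and I. Kim, "Minimax optimal two-sample testing under local differential privacy," arXiv:2411.09064, 2024.

[12] C. L. Canonne, "Topics and techniques in distribution testing," *Found. Trends Commun. Inform. Theory*, 2022.

[13] I. Diakonikolas, D. M. Kane, and A. Pensia, "Gaussian mean testing made simple," in *Proc. SOSA*, 2023.

[14] N. Alon, Y. Matias, and M. Szegedy, "The space complexity of approximating the frequency moments," *J. Comput. System Sci.*, vol. 58, 1999.

[15] P. Indyk and A. McGregor, "Declaring independence via the sketching of sketches," in *Proc. SODA*, 2008.

[16] L. Paninski, "A coincidence-based test for uniformity given very sparsely sampled discrete data," *IEEE Trans. Inform. Theory*, vol. 54, 2008.

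[17] Y. P. Liu, A. Sah, and M. Sawhney, "A Gaussian fixed point random walk," arXiv:2104.07009, 2021.

[18] N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller, and E. Teller, "Equation of state calculations by fast computing machines," *J. Chem. Phys.*, vol. 21, 1953.

[19] G. Smirnov and R. Vershynin, "Discrepancy and Fisher information," preprint, 2026. See also the account in Y. Lei, "Tusnády's problem and online two-sample thinning," arXiv:2611.08455, 2026.

[20] I. Aden-Ali, "Optimal online discrepancy minimization in linear time," arXiv:2607.04388, 2026.

[21] D. J. Altschuler and K. Tikhomirov, "Online Beck–Fiala down to logarithmic sparsity," arXiv:2607.14238, 2026.
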